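\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Any number of Reissner--Nordstr\"om black holes at equilibrium in the Bertotti--Robinson--Bonnor--Melvin electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact solution is built for $N$ non-extremal, magnetically charged black holes in the Bertotti--Robinson--Bonnor--Melvin field. For every $N$, and for arbitrary sizes and positions, the charges can be chosen to remove all the struts if the Bonnor--Melvin field is strong enough. A subfamily is given in elementary functions and is balanced for arbitrary sizes, also in the pure Bertotti--Robinson field. In the pure Bonnor--Melvin field, of any strength $\beta$, an equilibrium is proved to exist for all horizon rod lengths and all charges with zero sum whose partial sums obey $0<\beta S_n<2$. These last spacetimes are smooth everywhere on and outside the horizons.
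\end{abstract}

\section{Introduction}

An external magnetic field pushes a black hole with monopole charge, so it can do the work of a strut. The two simplest self-gravitating fields are those of Bertotti--Robinson (BR) and Bonnor--Melvin (BM), and they can be superposed \cite{BRBM}. Starting from Alekseev's Reissner--Nordstr\"om (RN) black hole in the BR universe \cite{Alekseev}, Astorino \cite{Astorino} recently embedded one charged black hole in the combined BRBM field and removed its conical singularity by tuning the BM parameter. Other one-hole solutions are found in \cite{OP,DiPinto}.

Less is known for several black holes. With flat asymptotics, static equilibrium requires extremality \cite{CT}. Multi-black holes in the BR field have been built in the extremal case \cite{FST,Clement}. External gravitational multipoles can be tuned to hold non-extremal holes apart \cite{AV}. A BM field balances two opposite charges \cite{Emparan}; the non-extremal pair is described in \cite{ET}. To our knowledge the best result in a BM field is that of Bahamonde \cite{Bahamonde}, who balances three non-extremal holes. There a reflection symmetry reduces the two equilibrium conditions to one, which fixes the field. In general there is one condition for each black hole, but still only one Harrison parameter.

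Here we treat every $N$, with no reflection symmetry. In section \ref{sec:seed} we construct the $N$-hole seed, and we check that $N=1$ gives back the solution of \cite{Astorino} once the BM field is added. In section \ref{sec:BRBM} we add that field and prove that equilibrium is reached (I) at arbitrary positions, by adjusting the charges, (II) in a closed-form subfamily, and (III) at prescribed charges, by adjusting the positions, when only the BM field is present. Two regularity proofs are left to the appendices.

\section{$N$ Reissner--Nordstr\"om black holes and the Bertotti--Robinson magnetic field}\label{sec:seed}

\paragraph{Setting} We solve $R_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\frac12g_{\mu\nu}F^2$ and $d{*F}=0$ with
\begin{equation}\label{metric}
ds^2=\frac{-\rho^2dt^2+e^{2\Gamma}(d\rho^2+dz^2)}{u^2}+u^2d\varphi^2,\qquad A=\chi\,d\varphi,\qquad \varphi\sim\varphi+2\pi .
\end{equation}
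Let $\Delta,\nabla$ refer to flat $\mathbb R^3$ with cylindrical coordinates $(\rho,z)$, and let $\p=\p_\rho-i\p_z$. The field equations are
\begin{gather}
\Delta\log u=-u^{-2}|\nabla\chi|^2,\qquad \nabla\cdot(u^{-2}\nabla\chi)=0,\label{field}\\
\p\Gamma=\rho\,u^{-2}\left[(\p u)^2+(\p\chi)^2\right].\label{Gamma}
\end{gather}
Equations (\ref{field}) say that $w=\chi+iu$ is a harmonic map into the hyperbolic upper half-plane. Then (\ref{Gamma}) is a quadrature, and it implies $\Gamma_{\rho\rho}+\Gamma_{zz}=-|\nabla w|^2/u^2$. Real M\"obius transformations of $w$ are symmetries that leave $\Gamma$ unchanged.

Fix $\alpha_1<\dots<\alpha_{2N}$. The $i$-th horizon is the rod $[\alpha_{2i-1},\alpha_{2i}]$ on $\rho=0$, of length $2\sigma_i$. The remaining intervals $I_0,\dots,I_N$, from bottom to top, form the axis. The bounded ones are the gaps, of lengths $d_1,\dots,d_{N-1}$. Near a pole $\alpha_j$ we put $\rho=\xi\eta$ and $|z-\alpha_j|=|\xi^2-\eta^2|/2$, with the axis at $\xi=0$ and the horizon at $\eta=0$. Near an interior point of $I_n$ we put $\xi=\rho$. We call $w$ \emph{regular} at the closed interval $I_n$ if
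\begin{equation}\label{regular}
u=\xi e^{s},\qquad \chi=a_n+\xi^2h,
\end{equation}
with $a_n$ constant and $s,h$ smooth in $(\xi^2,\eta^2)$, respectively in $(\xi^2,z)$.

At a pole we then write $e^{2\Gamma}=\xi^2e^{2\nu}/(\xi^2+\eta^2)$. By (\ref{Gamma}), $\nu$ has bounded gradient, zero normal derivative on $\xi\eta=0$ and a smooth even Laplacian, so it is smooth and even. The metric becomes
\[
ds^2=\xi^2e^{2s}d\varphi^2-\eta^2e^{-2s}dt^2+e^{2\nu-2s}(d\xi^2+d\eta^2).
\]
The quantities
\begin{equation}\label{ck}
c_n=\lim_{\rho\to0}\rho\,e^{\Gamma}u^{-2}\ \text{ on }I_n,\qquad \kappa_i=\lim_{\rho\to0}e^{-\Gamma}\ \text{ on the $i$-th horizon}
\end{equation}
are constants, and at a common pole they obey
\begin{equation}\label{pole}
c_n\kappa_i=e^{-2s}\big|_{\rm pole}.
\end{equation}
Each horizon is thus a Killing horizon with surface gravity $\kappa_i>0$. The solution is smooth at $I_n$, poles included, exactly when $c_n=1$; the constant $a_n$ is locally pure gauge. We always normalise $a_N=0$ and $c_N=1$. The magnetic charges are $Q_i=(a_{i-1}-a_i)/2$. Hence the total charge above $I_n$ is $S_n=\sum_{i>n}Q_i=a_n/2$.

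\subsection{The seed in Weyl coordinates}

For $B>0$ the BR universe covers the Weyl half-plane twice:
\[
\rho=B^{-1}\sqrt{1+\zeta^2}\,\sin\theta,\qquad z=B^{-1}\zeta\cos\theta,\qquad \zeta\in\mathbb R,\quad 0\le\theta\le\pi .
\]
The black holes sit on $\theta=0$, and the chart of \cite{Astorino} is the sheet $\theta\le\pi/2$. Introduce the spectral parameter $k=z+\frac\rho2(\lambda-\lambda^{-1})$ and the $2N+2$ nodes
\begin{equation}\label{nodes}
\lambda_j=\frac{\alpha_j-z+\sqrt{\rho^2+(z-\alpha_j)^2}}{\rho},\qquad \lambda_\pm=\frac{\zeta\pm i}{\sqrt{1+\zeta^2}}\tan\frac\theta2 .
\end{equation}
At the nodes $k$ equals $\alpha_j$ and $\alpha_\pm=\pm i/B$. A prime on a product means that $j=\pm$ is included. Choose real polynomials $U,V,W$, with $U$ monic of degree $N$ and $\deg V<N$, such that
\begin{equation}\label{P}
P(k)=\begin{pmatrix}U&V\\V&W\end{pmatrix},\qquad -\det P=R(k):=(1+B^2k^2)\prod_{j=1}^{2N}(k-\alpha_j).
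\end{equation}
For a given rod structure this leaves $N$ free parameters. Determine
\[
x_1=\sum_{p=1}^{N}A_p\lambda^{-p},\qquad x_2=1+\sum_{p=1}^{N+2}C_p\lambda^{-p}
\]
from the $2N+2$ linear equations
\begin{equation}\label{system}
x(\lambda_j)\in\text{image of the rank-one matrix }P(\alpha_j),\qquad j=1,\dots,2N,\pm .
\end{equation}
The seed is
\begin{equation}\label{seed}
\boxed{\ \chi=\rho A_1,\qquad u=\frac{2\,(-1)^N\,C_{N+2}}{B\,\sqrt{\prod'_j\lambda_j}}\ }
\end{equation}
with $\Gamma$ from (\ref{Gamma}). It is a solution wherever (\ref{system}) is non-singular and $u>0$.

To prove this we adapt the dressing argument of \cite{BZ,Neugebauer}. By analyticity it is enough to work at a generic point. Let $\Psi(\lambda)=1+\Psi_1/\lambda+\dots$ be the matrix whose rows have degrees $N$ and $N+2$ in $1/\lambda$ and whose columns obey (\ref{system}). Its second column is $x$, and $\det\Psi=\prod'(1-\lambda_j/\lambda)$. Therefore $\Psi=\operatorname{diag}(k^N,k^{N+2})H(\lambda)$, with $H$ regular and invertible at $\lambda=0$. Consider
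\[
g=\Psi(\lambda)^{-1}P(k)\,\Psi(-1/\lambda)^{-T}.
\]
It has no pole at $\lambda_j$, by (\ref{system}), and none at $0$. The substitution $\lambda\to-1/\lambda$ transposes it, so it has no poles at all. Hence $g$ is symmetric and independent of $\lambda$, and
\begin{equation}\label{g}
g=H(0)^{-1}\operatorname{diag}(1,-B^2),\qquad \det g=-B^2{\prod_j}'\frac{\rho}{2\lambda_j}.
\end{equation}

Let $\mathcal D$ denote $\p$ at fixed $k$, so that $\rho\,\mathcal D\lambda=-\lambda(\lambda-i)/(\lambda+i)$. The matrix $\Psi^{-1}\mathcal D\Psi$ is regular at the nodes, because the lines in (\ref{system}) are constant. It vanishes at $\infty$, it equals $-\p g\,g^{-1}$ at $0$, and its only pole is a simple one at $-i$. Thus
\begin{equation}\label{lax}
\Psi^{-1}\mathcal D\Psi=-\frac{i\,\p g\,g^{-1}}{\lambda+i},\qquad \p(\rho\Psi_1)=-i\rho\,\p g\,g^{-1},
\end{equation}
where the second equation is the order $1/\lambda$ of the first. Since $\Psi_1$ is real, it gives $\nabla\cdot(\nabla g\,g^{-1})=0$. Write
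\[
\frac{g}{\sqrt{-\det g}}=\frac1{\sqrt f}\begin{pmatrix}1&\Phi\\ \Phi&\Phi^2-f\end{pmatrix}.
\]
We obtain $\Delta\log\sqrt f=|\nabla\Phi|^2/f$ and $\nabla\cdot(\nabla\Phi/f)=0$. The $12$ entry of (\ref{lax}) is the duality relation
\begin{equation}\label{dual}
\chi_\rho=\rho\,\Phi_z/f,\qquad \chi_z=-\rho\,\Phi_\rho/f .
\end{equation}
So $u=\rho/\sqrt f$ and $\chi$ solve (\ref{field}). Finally, $g_{11}=(g^{-1})_{22}\det g$ and $H_{22}(0)=(-2/\rho)^{N+2}C_{N+2}$ turn (\ref{g}) into (\ref{seed}).

\subsection{The Weyl subcases}\label{sec:weyl}

Let $V=0$. Choose signs $e_1,\dots,e_{2N}$ with zero sum, put $e_\pm=1$, and take $U=\prod_{e_j=-1}(k-\alpha_j)$. Then $x_1=0$ and $x_2=\prod'_{e_j=1}(1-\lambda_j/\lambda)$, which gives
\begin{equation}\label{weyl}
\chi=0,\qquad u=\frac2B\tan\frac\theta2\,\prod_{j=1}^{2N}\lambda_j^{e_j/2},\qquad e^{2\Gamma}=\frac{u^4}{\rho^2}\,{\prod_{j,j'}}'(1+\lambda_j\lambda_{j'})^{-e_je_{j'}} .
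\end{equation}
The last formula follows from (\ref{Gamma}) and the identity
\[
\rho\,(\p\log\lambda_j)(\p\log\lambda_{j'})=\p\log\frac{\lambda_j\lambda_{j'}}{\rho\,(1+\lambda_j\lambda_{j'})^2}.
\]
For $B\to0$ one has $\frac2B\tan\frac\theta2\to\rho$ and $\lambda_\pm\to0$. The branch ring $\zeta=0$, $\theta=\pi/2$ is regular, since the factor $|1+\lambda_+^2|^{-2}$ cancels the factor $\zeta^2+\cos^2\theta$ in $d\rho^2+dz^2$.

On $I_n$, as $\rho\to0$, we have $\lambda_j\simeq2(\alpha_j-z)/\rho$ for $j>2n$ and $\lambda_j\simeq\rho/[2(z-\alpha_j)]$ for the other nodes. Define
\begin{equation}\label{K}
K_n=\prod_{j\le2n<j'}(\alpha_{j'}-\alpha_j)^{-e_je_{j'}}\prod_{j'>2n}(1+B^2\alpha_{j'}^2)^{-e_{j'}} .
\end{equation}
Substitution in (\ref{weyl}) gives two cases:
\begin{equation}\label{cases}
\sum_{j>2n}e_j=0:\quad u\sim\rho,\ \ c_n=K_n;\qquad\qquad \sum_{j>2n}e_j=2:\quad u\sim\rho^{-1},\ \ \lim_{\rho\to0}\rho\,e^\Gamma u^2=16K_n .
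\end{equation}
We call $u_0$ the solution with $e_j=(-1)^j$, which is a row of Schwarzschild rods. We call $u_1$ the one with
\begin{equation}\label{pattern}
(e_j)=(-,-;\ +,-;\ \dots;\ +,-;\ +,+),
\end{equation}
for which every gap belongs to the second case.

\section{$N$ black holes in a Bertotti--Robinson--Bonnor--Melvin external magnetic field}\label{sec:BRBM}

\subsection{Embedding the seed in the Bonnor--Melvin universe}

The Harrison transformation \cite{Harrison,Ernst} with parameter $\beta$ is
\begin{equation}\label{harrison}
\hat w=\frac{w}{1+\beta w/2},\qquad \hat\Gamma=\Gamma .
\end{equation}
The metric (\ref{metric}) built on $\hat w$ is our solution. Its charges, which we denote by $Q_i$ and $S_n$ from now on, and its conical constants are given by
\begin{equation}\label{hat}
S_n=\frac{a_n}{2+\beta a_n},\qquad \hat c_n=c_n\Big(1+\frac{\beta a_n}2\Big)^4=\frac{c_n}{(1-\beta S_n)^4}.
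\end{equation}
A seed with $a_n=\infty$, meaning that $-1/w$ is regular at $I_n$ with value zero, is also allowed. It gives $\beta S_n=1$ and $\hat c_n=(\beta/2)^4\lim\rho\,e^\Gamma u^2$. Equilibrium means $\hat c_n=1$ for all $n$.

\paragraph{Limits}
\begin{itemize}
\item $N=0$: the seed is $w=\frac{2i}B\tan\frac\theta2$, the vacuum background of \cite{BRBM}. It gives the BR universe for $\beta=B$, the BRBM background for general $\beta$, and the BM universe of strength $\beta$ for $B\to0$.
\item $N=1$: on $I_N$ one has $g=P(z)$, so $f=R/U^2$ and $\Phi=V/U$ there, and (\ref{harrison}) only adds a linear function of $z$ to $\Phi$. On the same axis, with $z=r-m$, the RN--BR solution in spherical coordinates of \cite{Astorino} reduces to
\[
f=C^2\,\frac{(1+B^2z^2)(z^2-m^2+e^2)}{(z+m)^2},\qquad \Phi=\text{linear}-C\,\frac{e\sqrt{1+B^2m^2}}{z+m},
\]
with $C$ constant. Axis data determine the solution \cite{Sibgatullin}. So the RN--BRBM black hole of \cite{Astorino} is, up to constant rescalings, the member $U=k+m$, $\alpha_{1,2}=\mp\sqrt{m^2-e^2}$.
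\item $B\to0$, $\beta=0$: the axis data are those of the $N$-RN solution \cite{BMA}.
\end{itemize}

\subsection{No conical singularities at arbitrary positions}\label{sec:I}

We deform $u_0$ with $N$ small parameters $y_l$. Let $\tau_l$ be the root of $R(\tau_l)=y_l^2$ near $\alpha_{2l-1}$. Put $U=\prod_l(k-\tau_l)$, fix $V$ by $V(\tau_l)=y_l$, and let $W=(V^2-R)/U$.

\paragraph{Result I} \emph{Let $N\ge1$, $B>0$, $\theta_0<\pi$ and $\alpha_1<\dots<\alpha_{2N}$ be arbitrary. For every sufficiently large $\beta$ there is exactly one small $y$ for which (\ref{seed}), (\ref{harrison}) has $\hat c_0=\dots=\hat c_N=1$. This solution is smooth on the whole region $\theta\le\theta_0$, including its $N$ non-extremal horizons. Its charges are}
\begin{equation}\label{charges}
S_n=\beta^{-1}\big(1-K_n^{1/4}\big)+O(\beta^{-2}),\qquad e_j=(-1)^j .
\end{equation}

\emph{Proof.} Appendix \ref{app:seed} shows that, for small $y$, the seed is smooth on $0<\theta\le\theta_0$ and on the horizons, and is regular at every $I_n$. It also shows that $a_n$ and the values of $s$ at the poles are analytic in $y$, and that the Jacobian of $(a_0,\dots,a_{N-1})$ is invertible at $y=0$. By (\ref{pole}), applied at the two poles of each horizon, the $c_n(y)$ are analytic too, with $c_n(0)=K_n$. By (\ref{hat}) equilibrium amounts, for small $y$, to
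\[
a_n(y)=\frac2\beta\big(c_n(y)^{-1/4}-1\big),\qquad n=0,\dots,N-1
\]
on the branch $1+\beta a_n/2>0$. We must also exclude the other branch. There $a_n=-\frac2\beta(c_n^{-1/4}+1)$ for some $n$, which is a different family of equilibria; ``exactly one'' in the statement refers to the branch $1+\beta a_n/2>0$, which we adopt. The implicit function theorem at $y=0$, $1/\beta=0$ gives the solution, and $\beta S_n=1-c_n^{1/4}$ gives (\ref{charges}). The factor $1+\beta w/2$ never vanishes, so (\ref{harrison}) preserves regularity. \hfill$\square$

\subsection{Special case: equilibrium in closed form}\label{sec:II}

Apply (\ref{harrison}) to $w=iu_1$. With $\Lambda=1+\beta^2u_1^2/4$ and $\Gamma$ from (\ref{weyl}), we get
\begin{equation}\label{closed}
ds^2=\frac{\Lambda^2}{u_1^2}\left[-\rho^2dt^2+e^{2\Gamma}(d\rho^2+dz^2)\right]+\frac{u_1^2}{\Lambda^2}\,d\varphi^2,\qquad A=\frac{\beta u_1^2}{2\Lambda}\,d\varphi .
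\end{equation}
The seed is singular on the gaps, but $1/u_1$ has the form (\ref{regular}) there, so (\ref{closed}) is regular. The outer holes have charges $\mp1/\beta$, and the $N-2$ inner ones are neutral. By (\ref{cases}), with the signs (\ref{pattern}), the equilibrium conditions are
\begin{equation}\label{balance}
\hat c_0=K_0=1,\qquad \hat c_n=\beta^4K_n=1\quad(0<n<N).
\end{equation}
As a check, take $B=0$ and three rods of half-lengths $(a,c,a)$ centred at $(-d,0,d)$. Then
\[
\beta^4=\frac{(d+c)^2-a^2}{16\,d^2(d^2-a^2)\,[(d-c)^2-a^2]},
\]
which is the limit $M\to2d-c$ of equations (47) and (49) of \cite{Bahamonde}.

\paragraph{Result II} \emph{Let $N\ge2$, $\beta>0$, $0\le B\le\beta$ and $\sigma_1,\dots,\sigma_N>0$ be arbitrary. The rods can be placed so that (\ref{balance}) holds. The solution (\ref{closed}) is then smooth for $\theta<\pi$, and everywhere if $B=0$. For $B=0$ the placement is unique up to translations.}

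\medskip
\emph{Proof.} We use the Poincar\'e--Miranda theorem \cite{Miranda}: a continuous map from a box to $\mathbb R^m$ has a zero if each component has opposite signs on the corresponding pair of faces. Let $\ell=\alpha_{2N}-\alpha_1$ and $\delta\le d_n\le D$.

Take first $B=0$, so that $K_0=1$. At fixed $D$, $K_n$ equals $d_n$ times a bounded factor, so $\hat c_n<1$ on the face $d_n=\delta$ for small $\delta$. On the face $d_n=D$ each inner hole contributes a factor $1+O(1/D)$ to the first product in (\ref{K}). That product is therefore $\ell^4(1+O(1/D))$, and $\hat c_n>1$ for large $D$. This proves existence.

For uniqueness, let $n\le n'$. Then
\[
\frac{\p\log K_n}{\p d_{n'}}=\frac{\p\log K_{n'}}{\p d_n}=\int_0^\infty L_nM_{n'}\,dq,\qquad L_n=-\sum_{j\le2n}e_j\,e^{q\alpha_j},\quad M_n=\sum_{j>2n}e_j\,e^{-q\alpha_j}.
\]
By (\ref{pattern}), $L_n$ is positive and strictly increasing in $n$, and $M_n$ is positive and strictly decreasing. The integrand is the matrix $M_nM_{n'}\min(L_n/M_n,L_{n'}/M_{n'})$, which is positive definite. So $(\log K_n)$ is the gradient of a strictly convex function of the gaps, and it is injective.

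For $B>0$ add a variable $\vartheta\in[0,1]$ by $\alpha_1=-\vartheta\ell$. The step function $\mu(z)=-\sum_{\alpha_j<z}e_j$ is positive on $(\alpha_1,\alpha_{2N})$ and zero outside, and
\[
\log K_0=-\int\mu(z)\,\frac{2B^2z}{1+B^2z^2}\,dz .
\]
Thus $\hat c_0-1$ has opposite signs at $\vartheta=0$ and $\vartheta=1$. As the other components take $G_n-1$, where $G_n=\max(\hat c_n,\hat c_n/\hat c_0)$. A common zero solves (\ref{balance}). As before, $G_n<1$ on $d_n=\delta$ for small $\delta$.

It remains to show that $G_n>1$ on $d_n=D$ for large $D$. Take a sequence $D\to\infty$ along which $\vartheta$ converges. The reflection $z\to-z$ exchanges the two entries of $G_n$, so we may assume that the midpoint of $I_n$ has $z\ge0$. All the holes above $I_n$ then have $z\ge D/2$, and
\[
\hat c_n=(1+o(1))\left[\frac{\beta}{B(1-\vartheta)}\right]^4 .
\]
If $\lim\vartheta>0$, then $\lim\hat c_n>1$. If $\vartheta\to0$, then $\lim\hat c_n\ge1$ and $\hat c_0\to0$, because each inner hole contributes a bounded factor to $K_0$. In both cases $G_n>1$ eventually. \hfill$\square$

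\subsection{Special case: removal of the Bertotti--Robinson field}\label{sec:III}

For $B=0$ there is no second sheet, and we can prescribe the charges and the field.

\paragraph{Result III} \emph{Let $N\ge2$, $\beta>0$ and $\sigma_1,\dots,\sigma_N>0$ be arbitrary, and let $Q_1,\dots,Q_N$ satisfy
\begin{equation}\label{cond}
\sum_{i=1}^NQ_i=0,\qquad 0<\beta\sum_{i>n}Q_i<2\quad(0<n<N).
\end{equation}
Then there are gaps $d_n>0$ and a static solution (\ref{metric}) with $N$ non-extremal spherical horizons having these rod lengths and charges. It is smooth everywhere on and outside the horizons. It is asymptotic to the BM universe of strength $\beta$: at infinity, $\Gamma-\log\rho$ and the hyperbolic distance from the BM map tend to zero.}

\medskip
The condition $S_n>0$ says that the field pulls the upper group of holes away from the lower one. Any neutral set of charges with this property satisfies (\ref{cond}) in all sufficiently weak fields.

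The proof uses the following standard facts on harmonic maps $w$ into the hyperbolic plane.
\begin{itemize}
\item The Dirichlet problem is solvable on smooth bounded domains \cite{Hamilton}.
\item Convex functions of $w$ are subharmonic, and so is the distance between two harmonic maps. If $w_*$ is any map, with tension $\mathcal T$, then $\Delta\sqrt{1+\dist^2(w,w_*)}\ge-|\mathcal T|$ \cite{SY,Weinstein}.
\item If the image of a ball of radius $r$ has diameter at most $K$, then $|\nabla w|/u\le C(K)/r$ at its centre \cite{Cheng}.
\end{itemize}
We also use that a subharmonic function bounded above extends across a line.

\paragraph{The seed} Put $a_n=2S_n/(1-\beta S_n)\in\mathbb R\cup\{\infty\}$, and let $T$ be the set of $n$ with $a_n=\infty$. Note that $a_0=a_N=0$. For arbitrary gaps we construct the seed by Weinstein's method \cite{Weinstein}.

Let $w_*$ be the image of $iu_0$ under a M\"obius map that depends smoothly and axisymmetrically on the point. We take this map to be the identity near $I_0$ and $I_N$ and outside a compact set. Near each closed gap $I_n$ we take it constant, sending $0$ to $a_n$. The tension $\mathcal T$ of $w_*$ is bounded and compactly supported.

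Solve the Dirichlet problem with data $w_*$ on an axisymmetric exhaustion of $\mathbb R^3\setminus\bigcup I_n$. The function $\sqrt{1+\dist^2(w,w_*)}-1$ is bounded by the Newtonian potential of $|\mathcal T|$. In the limit we get a harmonic map $w$ whose distance from $w_*$ is bounded and tends to zero at infinity. It is unique, by the maximum principle. By appendix \ref{app:axis}, $\hat w$ is regular at every $I_n$, with axis values $2S_n$.

The estimates of that appendix have two more consequences. First, the rescaled maps $w(r\rho,rz)/r$ tend to $i\rho$ as $r\to\infty$, smoothly up to the outer axes. Hence $\Gamma-\log\rho\to0$ at infinity, and $\hat c_0=\hat c_N=1$. Second, the bound on $\dist(w,w_*)$ is locally uniform in the gaps. By compactness and uniqueness, $w$ depends continuously on the gaps, smoothly up to the open intervals $I_n$. Since $\hat c_n$ is found by integrating (\ref{Gamma}) along an arc from $I_N$ to $I_n$, it is continuous as well.

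\paragraph{A priori bounds} Let $A$ be the largest finite $|a_n|$. For all gaps,
\begin{equation}\label{bounds}
\rho\le u_0\le u\le|w|\le u_1\le\rho\,\lambda_{2N}/\lambda_1,\qquad |\chi|\le A .
\end{equation}
The first and last inequalities of the chain are read from (\ref{weyl}). For the others, note that $-\log u$, $\log(|w|^2/u)$ and the distance from the strip $|\chi|\le A$ are convex and Lipschitz on the hyperbolic plane. So $\log(u_0/u)$, $\log[|w|^2/(uu_1)]$ and the distance of $w$ from the strip are subharmonic. They are bounded above and vanish at infinity, as one sees on $w_*$. Hence they are non-positive. Finally $|w|\le|w|^2/u$.

\paragraph{Small gaps} Let all gaps be at most $D$, and let $d_n\le\sigma:=\min\sigma_i$. We claim that $\hat c_n\le Cd_n$. Here and in this paragraph $C$ is independent of the gaps.

By (\ref{bounds}), $w$ stays in a fixed compact set on bounded regions that keep a fixed distance from all the $I_{n'}$. Near a fixed interior point of $I_N$ it stays at bounded distance from $i\rho$. Integrate (\ref{Gamma}) from that point to the middle of the $n$-th horizon. The gradient estimate and appendix \ref{app:axis} give $1/\kappa_n\le C$.

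Now consider the ball of radius $\sigma$ around the midpoint of $I_n$. Its boundary stays at distance at least $\sigma/2$ from the axis, so $\hat u\ge1/C$ there. Put $v=(\lambda_{2n}/\lambda_{2n+1})^{1/2}\le1$. Then $\log v$ is harmonic off $I_n$, and $v$ is comparable to $\xi$ near $I_n$. So $\log(\hat u/v)$ is superharmonic and bounded below, and $\hat u\ge v/C$ in the ball. At the pole $\alpha_{2n}$ one has $v^2\simeq\xi^2/(2d_n)$. Equation (\ref{pole}), applied to $\hat w$, gives $\hat c_n\kappa_n\le Cd_n$, which proves the claim.

\paragraph{Large gaps} By (\ref{cond}) we can fix $0<\epsilon<1$ such that $e^{-4N^2\epsilon^2}>(1-\beta S_n)^4$ for $0<n<N$. Put $D_n=\epsilon D$ for $n\in T$, and $D_n=D$ otherwise. We claim that, for large $D$, $\hat c_n>1$ whenever $d_n=D_n$ and all $d_{n'}\le D_{n'}$.

Suppose that this fails along a sequence $D\to\infty$, for a fixed $n$. Set $\alpha_1=0$ and rescale, $w_D=w(D\rho,Dz)/D$. Pass to a subsequence along which the rescaled $\alpha_j$ converge; the horizons shrink to points. By (\ref{bounds}) a further subsequence of $w_D$ converges off the axis to $iu_\infty$, with $\log u_\infty$ harmonic. Moreover $0\le\log(u_\infty/\rho)\le C(1+|\log\rho|)$ on bounded sets, and $u_\infty/\rho\to1$ at infinity.

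Consider a gap $I_l$ of positive limiting length. The distance of $w_D$ from $a_l/D+i\rho$, or from $i/\rho$ if $l\in T$, is subharmonic across the interior of $I_l$. By (\ref{bounds}) it is at most $C(1+|\log\rho|)$, which is integrable. The mean value inequality makes it locally bounded, uniformly in $D$. By appendix \ref{app:axis} the convergence is smooth up to these gaps and up to the outer axes.

It follows that $\log u_\infty$ and the logarithm of
\[
\rho\prod_{l\in T}\lambda_{2l+1}/\lambda_{2l}
\]
differ by a function that is harmonic off finitely many points. The logarithmic bound makes these points removable, and the difference vanishes at infinity. So $u_\infty$ equals this product. It is a Weyl solution with $e_{2l}=-2$ and $e_{2l+1}=2$, to which the computation of section \ref{sec:weyl} applies, and the rescaled conical constants converge to its own.

If $n\in T$, the rescaled $\lim\rho\,e^\Gamma u^2$ has a positive limit. This quantity scales as a length to the fourth power, so $\hat c_n\to\infty$. If $n\notin T$, formula (\ref{K}) gives
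\[
\lim\log c_n=-4\iint\frac{dz\,dz'}{(z'-z)^2}\ge-4N^2\epsilon^2 .
\]
Here $z$ and $z'$ run over the gaps of $T$ below and above $I_n$, and $I_n$ has rescaled length one. By (\ref{hat}), $\lim\hat c_n>1$. Both cases give a contradiction.

\paragraph{Equilibrium} Fix $D$ as above. Then take $\delta$ so small that $\hat c_n<1$ on $d_n=\delta$. The Poincar\'e--Miranda theorem on the box $\delta\le d_n\le D_n$ gives gaps with $\hat c_1=\dots=\hat c_{N-1}=1$. This proves Result III. \hfill$\square$

\section{Conclusions}

We have extended the RN--BRBM black hole of \cite{Astorino} to any number of non-extremal black holes, and we have shown in three regimes that all the struts can be removed. A single Harrison parameter is enough, because it acts on each interval of the axis through the charge lying above it. In the BM universe this gives regular static spacetimes with arbitrarily many horizons, unequal sizes and an open set of neutral charge distributions, in fields as weak as one likes.

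Some limitations remain. For $B>0$ we claim nothing on the antipodal axis $\theta=\pi$, where already the one-hole solutions are singular \cite{AG,Zhou}. Result I needs a strong BM field, and its uniqueness is local and refers to the branch $1+\beta a_n/2>0$. We have proved that (\ref{cond}) is sufficient, but not that it is necessary, and uniqueness of the gaps is proved only for (\ref{closed}) with $B=0$. Stability has not been studied. Rotation is a natural next step, since the method of \cite{Weinstein} covers it.

\appendix

\section{Regularity of the seed for small charges}\label{app:seed}

With the data of section \ref{sec:I}, the system (\ref{system}) reads
\[
x_1(\lambda_j)=p_j\,x_2(\lambda_j)\quad(j\text{ odd}),\qquad x_2(\lambda_j)=p_j\,x_1(\lambda_j)\quad(j\text{ even or }\pm).
\]
Here $p_j=(V/W)(\alpha_j)$ in the first case and $p_j=(V/U)(\alpha_j)$ in the second. All $p_j$ are analytic in $y$ and vanish at $y=0$, and $p_{2l-1}=y_l/W(\alpha_{2l-1})+O(y^2)$. At $y=0$ the system splits into two interpolation problems with distinct nodes. So on compact subsets of $0<\theta<\pi$ it is non-singular for small $y$, and $u/u_0$ is close to $1$. We still have to examine $\theta=0$, the region of large $|\zeta|$, and the function $\Gamma$ at the ring.

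\paragraph{Axis and horizons} Fix a pole $\alpha_J$ and put $n=\lfloor J/2\rfloor$, $X=\rho\lambda$ and $Y=\rho/\lambda$. The pair $(X_J,Y_J)$ equals $(\xi^2,\eta^2)$ up to order, and it covers both open rods adjacent to $\alpha_J$. Write
\[
X^{N-n}x=F(X)+\frac{X_J}{X}\,G(Y),
\]
with $\deg F_1<N-n$, $F_2$ monic of degree $N-n$, $\deg G_1<n$ and $\deg G_2<n+2$. The vectors constrained by (\ref{system}) become
\[
F(X_j)+\frac{X_J}{X_j}G(Y_j)\ \ (j>J),\qquad F(X_J)+G(Y_J),\qquad \frac{Y_J}{Y_j}F(X_j)+G(Y_j)\ \ (j<J\text{ or }\pm).
\]
All coefficients are analytic in $(X_J,Y_J,y)$.

On $\rho=0$ we have $Y_j=0$ for $j>J$, and $X_j=0$ for $j<J$ or $j=\pm$. The other $X_j,Y_j$ with $j\neq J$ are non-zero and distinct. At $y=0$ the homogeneous system then has only the zero solution, by counting zeros. For example, let $J=2n$ and $X_J=0$. The upper nodes give $N-n$ zeros to each of $F_1,F_2$, so $F=0$. The remaining nodes give $n$ zeros to $G_1$ and $n+2$ zeros to $G_2$, so $G=0$. In the other cases one counts in the same way the zeros of $XF+X_JG(0)$, if $Y_J=0$, or of $Y_JF(0)+YG$, if $X_J=0$. On $I_0$ and $I_N$ the homogeneous system, written in the variable $k$, does not depend on $z$. Hence $F$ and $G$ are analytic along the whole of $\theta=0$ for small $y$.

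The ratio $u/u_0$ is the top coefficient of $G_2$ divided by its value at $y=0$. That value is non-zero for even $J$, and it is $Y_J$ times a non-zero function for odd $J$. For odd $J$ the $2n+2$ lower equations show that $G$ is divisible by $Y_J$ for all small $y$. So $u/u_0$ is analytic and positive.

The potential $\chi$ is the coefficient of $X^{N-n-1}$ in $F_1$, or $X_JG_1(0)$ if $n=N$, so it is analytic too. It is constant on each $I_n$: otherwise (\ref{dual}) would make the algebraic function $\Phi$ diverge like $\log\rho$. This proves (\ref{regular}), with $a_N=0$. To first order in $y$, on $I_n$, the polynomial $F_1$ interpolates $p_jF_2$ at the upper odd nodes. Therefore
\[
a_n=2\sum_{l>n}p_{2l-1}\,\frac{\prod_{m>n}(\alpha_{2l-1}-\alpha_{2m})}{\prod_{m>n,\,m\ne l}(\alpha_{2l-1}-\alpha_{2m-1})}+O(y^2).
\]
The Jacobian is triangular with non-zero diagonal.

\paragraph{Infinity} Let $l$ run over the odd nodes and $m$ over the others. Put $\omega_1=\prod_l(1-\lambda_l/\lambda)$ and $\omega_2=\prod_m(1-\lambda_m/\lambda)$. Write $x_1=\omega_1\sum_lb_l/(\lambda-\lambda_l)$ and $x_2=\omega_2[1+\sum_mb_m/(\lambda-\lambda_m)]$. Then $u/u_0=1-\sum_mb_m/\lambda_m$, and the system is
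\[
b_l=p_l\frac{\omega_2(\lambda_l)}{\omega_1'(\lambda_l)}\Big[1+\sum_m\frac{b_m}{\lambda_l-\lambda_m}\Big],\qquad b_m=p_m\frac{\omega_1(\lambda_m)}{\omega_2'(\lambda_m)}\sum_l\frac{b_l}{\lambda_m-\lambda_l}.
\]
Let $\varepsilon=1/|\zeta|$ be small and $\theta\le\theta_0$. We use $(\lambda_j-\lambda_{j'})/(\lambda_j+\lambda_{j'})=(\alpha_j-\alpha_{j'})/(r_j+r_{j'})$, where $r_j=\rho(\lambda_j+\lambda_j^{-1})/2$.

For $\zeta>0$, every $|\lambda_j/\lambda_{j'}-1|$ with $j\ne j'$ is comparable to $\varepsilon$. We measure $b_l$ in units $\lambda_1\varepsilon^3$ and $b_m$ in units $\lambda_1\varepsilon$. For $\zeta<0$ the same estimate holds among the real nodes and between $\lambda_+$ and $\lambda_-$, while $\lambda_\pm\simeq-1/\lambda_1$ and $\lambda_1$ is bounded below. We measure $b_\pm$ in units $1/\lambda_1$ and the other unknowns in units $\lambda_1\varepsilon$. In these units all the coefficients on the right-hand sides are $O(y)$, uniformly. So the system is non-singular and $u/u_0=1+O(y^2)$.

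\paragraph{The ring} The map $w$ is analytic in $(\zeta,\theta)$ there. Put $\gamma=\Gamma+\log(\rho/u^2)$. Equation (\ref{Gamma}) reads $\p\gamma=\frac\rho2\operatorname{tr}\mathcal J^2$, where $\mathcal J$ is the traceless part of $\p g\,g^{-1}$. The residue of (\ref{lax}) gives
\[
\p g\,g^{-1}=\frac{2i}\rho\,\Psi^{-1}\p_\lambda\Psi\,\big|_{\lambda=-i}.
\]
At the ring $\lambda_-\to-i$, and $\Psi^{-1}\p_\lambda\Psi$ has a simple pole at $\lambda_-$ whose residue is a rank-one projector. The leading singularity of $\operatorname{tr}\mathcal J^2$ is therefore independent of $y$. It follows that $\Gamma-\Gamma|_{y=0}$ has bounded gradient in $(\zeta,\theta)$. Its two-dimensional Laplacian is smooth, so it is smooth. The ring is regular because it is regular for (\ref{weyl}).

\section{Regularity of harmonic maps at the axis}\label{app:axis}

General results of this kind are due to Li and Tian \cite{LT} and to Nguyen \cite{Nguyen}. In the static case there is a short proof, which covers the poles and gives the uniformity used above.

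\emph{Let $w$ be an axisymmetric harmonic map near a point of a closed $I_n$, with $\dist(w,a+i\xi)\le K$ for some real $a$. Then $w$ has the form (\ref{regular}). On smaller neighbourhoods, $s$, $h$ and their derivatives are bounded in terms of $K$.}

\medskip
\emph{Proof.} Put $\tilde w=-1/(w-a)=\tilde\chi+i\tilde u$ and $\tilde u=e^{\tilde s}/\xi$. Then $|\tilde s|\le C$ and $|\tilde\chi|\le C/\xi$. At a pole, equations (\ref{field}) become
\begin{equation}\label{lift}
\nabla_6\cdot(e^{-2\tilde s}\nabla_6\tilde\chi)=0,\qquad \Delta_4\tilde s=-\xi^2e^{-2\tilde s}|\nabla\tilde\chi|^2 .
\end{equation}
The first equation is on $\mathbb R^4\times\mathbb R^2$ and the second on $\mathbb R^2\times\mathbb R^2$, with radii $(\xi,\eta)$ in both cases. At an interior point the last factor is replaced by the $z$-line.

The first equation is uniformly elliptic. By (\ref{field}) it is also solved by $|\tilde w|^2$, which is at least $C^{-1}\xi^{-2}$. For $\varepsilon>0$ the function $(|\tilde\chi|-\varepsilon|\tilde w|^2)_+$ vanishes near $\xi=0$, so it is a subsolution across that set. Its $L^2$ norm is bounded uniformly in $\varepsilon$, because $1/\xi$ is locally square integrable on $\mathbb R^4$. The local maximum estimate \cite[Theorem 8.17]{GT}, with $\varepsilon\to0$, gives $|\tilde\chi|\le C$.

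The gradient estimate for harmonic maps gives $|\nabla\tilde s|\le C/\xi$. Interior estimates on balls of radius $\xi/2$ then give $|\nabla\tilde\chi|\le C/\xi$. The source in the second equation of (\ref{lift}) is thus bounded. Since $\tilde s$ and $\tilde\chi$ are bounded, both equations hold across $\xi=0$, and $\tilde s\in C^{1,\alpha}$. Schauder estimates, applied to the two equations in turn, bound all derivatives. Finally
\[
u=\frac{\xi\,e^{\tilde s}}{e^{2\tilde s}+\xi^2\tilde\chi^2},\qquad \chi=a-\frac{\xi^2\tilde\chi}{e^{2\tilde s}+\xi^2\tilde\chi^2},
\]
which is (\ref{regular}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BRBM} M. Astorino, \emph{Black holes in the external Bertotti-Robinson-Bonnor-Melvin electromagnetic field}, Phys. Rev. D (2025).
\bibitem{Alekseev} G. A. Alekseev, arXiv:2511.06082.
\bibitem{Astorino} M. Astorino, \emph{Reissner-Nordstr\"om in the Bertotti-Robinson-Bonnor-Melvin electromagnetic field}, arXiv:2609.00882.
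\bibitem{OP} H. Ovcharenko and J. Podolsk\'y, arXiv:2602.15462 and arXiv:2608.21672.
\bibitem{DiPinto} A. Di Pinto, arXiv:2608.18213.
\bibitem{CT} P. T. Chru\'sciel and P. Tod, Commun. Math. Phys. 271 (2007) 577.
\bibitem{FST} H. Furugori, J. Sakamoto and S. Tomizawa, arXiv:2606.28232.
\bibitem{Clement} G. Cl\'ement, arXiv:2608.04067.
\bibitem{AV} M. Astorino and A. Vigan\`o, arXiv:2104.07686 and arXiv:2105.02894.
\bibitem{Emparan} R. Emparan, \emph{Black diholes}, Phys. Rev. D 61 (2000) 104009.
\bibitem{ET} R. Emparan and E. Teo, arXiv:hep-th/0104206.
\bibitem{Bahamonde} S. Bahamonde, \emph{Magnetic screening in static equilibria of three nonextremal black holes}, arXiv:2612.05196.
\bibitem{BZ} V. A. Belinski and V. E. Zakharov, Sov. Phys. JETP 48 (1978) 985.
\bibitem{Neugebauer} G. Neugebauer, J. Phys. A 13 (1980) L19.
\bibitem{Harrison} B. K. Harrison, J. Math. Phys. 9 (1968) 1744.
\bibitem{Ernst} F. J. Ernst, J. Math. Phys. 17 (1976) 54.
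\bibitem{Sibgatullin} N. R. Sibgatullin, \emph{Oscillations and Waves in Strong Gravitational and Electromagnetic Fields}, Springer (1991).
\bibitem{BMA} N. Bret\'on, V. S. Manko and J. Aguilar S\'anchez, Class. Quantum Grav. 15 (1998) 3071.
\bibitem{Miranda} C. Miranda, Boll. Un. Mat. Ital. (2) 3 (1940) 5.
\bibitem{Hamilton} R. S. Hamilton, \emph{Harmonic Maps of Manifolds with Boundary}, Lecture Notes in Math. 471 (1975).
\bibitem{SY} R. Schoen and S.-T. Yau, Topology 18 (1979) 361.
\bibitem{Weinstein} G. Weinstein, Commun. Partial Differ. Equ. 21 (1996) 1389, arXiv:gr-qc/9412036.
\bibitem{Cheng} S.-Y. Cheng, Proc. Sympos. Pure Math. 36 (1980) 147.
\bibitem{AG} G. A. Alekseev and A. A. Garcia, Phys. Rev. D 53 (1996) 1853.
\bibitem{Zhou} Y.-S. Zhou, W.-T. Fu, L.-M. Cao and R.-G. Cai, arXiv:2609.20626.
\bibitem{LT} Y. Y. Li and G. Tian, Commun. Math. Phys. 149 (1992) 1.
\bibitem{Nguyen} L. Nguyen, Commun. Math. Phys. 301 (2011) 411.
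\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer (2001).
\end{thebibliography}

\end{document}
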